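\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Def*}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\GL}{GL}

\title{Newton polygons that do not occur for smooth hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in every characteristic $p>0$ there are Newton polygons which satisfy Mazur's inequality and Poincar\'e duality, but which belong to no smooth hypersurface of the given degree $d$ and dimension $n$. This happens for all but finitely many pairs $(d,n)$ with $d\geq 3$ dividing $n+2$, and in particular for Calabi-Yau hypersurfaces of every large dimension. In characteristic two we also give explicit examples in every dimension.
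\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective hypersurface of degree $d$ and dimension $n$ over an algebraically closed field of characteristic $p>0$. The slopes of Frobenius on the primitive part of $H^{n}_{\mathrm{cris}}(X)\otimes\Q$ form the Newton polygon of $X$. The primitive Hodge numbers form the Hodge polygon, which depends only on $(d,n)$: by \cite{Del73}, the multiplicity of the slope $i$ is the coefficient of $t^{(i+1)d-(n+2)}$ in
\begin{equation}\label{hodge}
(1+t+\cdots+t^{d-2})^{n+2}.
\end{equation}
The Newton polygon has integral break points, its slopes are symmetric under $\lambda\mapsto n-\lambda$, and by Mazur's theorem \cite{Maz73} it lies on or above the Hodge polygon and has the same end points. Call a convex polygon with these three properties \emph{admissible of type $(d,n)$}. The realisation problem asks whether every admissible polygon comes from a smooth hypersurface.

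The corresponding problem has a positive answer for abelian varieties (see \cite{Oor00}) and for good reductions of Shimura varieties of PEL type \cite{VW13}. For curves, Oort expects a negative answer \cite{Oor05}. As far as we know this is open, although Scholten and Zhu \cite{SZ02} show that some polygons are missed by hyperelliptic curves in characteristic two.

The variation of the Newton polygon in the family of all hypersurfaces was studied by Koblitz \cite{Kob75}. The lowest admissible polygon always occurs, by Illusie \cite{Ill90}. The highest one occurs for the Fermat hypersurface when some power of $p$ is $-1$ modulo $d$ \cite{SK79}. Recently Batubara, Garzella, Huang and Mellberg \cite{BGHM26} have realised many further polygons by machine computation, for small $d$ and $n$.

On the other hand, counting parameters suggests that most polygons should be missing. This is no proof, since the supersingular Fermat hypersurfaces lie in strata of very negative expected dimension. When $n$ is even, the discriminant of the cup product can force the slope $n/2$ to appear. Apart from this linear-algebraic restriction, we know of no admissible polygon which has been shown to be missing. We prove that the realisation problem has a negative answer in every characteristic.

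\begin{Theorem}\label{intro}
Let $P\geq 2$. For all but finitely many pairs $(d,n)$ with $d\geq3$ and $d\mid n+2$, there is an admissible polygon of type $(d,n)$ which is not the Newton polygon of a smooth hypersurface of degree $d$ and dimension $n$ in any characteristic $0<p\leq P$.
\end{Theorem}

It is enough that $n$ exceed both an absolute constant and $3\log_{2}\log_{2}P+10$; see Theorem \ref{main} for a quantitative statement. For example, cubic hypersurfaces of dimension $58$ miss one and the same polygon in all characteristics below $2^{90}$. The missing polygons belong to self-dual $F$-crystals with the correct Hodge numbers, and they contain the slope $n/2$ when $n$ is even, so linear algebra does not account for them.

The idea of the proof is to prescribe the first slope and leave the middle ones free. When $d\mid n+2$ the first two non-zero Hodge numbers are $1$ and $m$, where $m$ is the number of moduli. We show that one particular value of the first slope imposes $m$ independent conditions, of controlled degree. This leaves at most $p^{O(m^{2})}$ hypersurfaces. But the middle Hodge numbers grow faster than any power of $m$, so the admissible polygons with this first slope are far more numerous.

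For $d=n+2$ the first slope is governed by the height of the Artin-Mazur formal group \cite{AM77}. Height strata and their tangent spaces were studied by van der Geer and Katsura \cite{GK00}, \cite{GK03} and by Ogus \cite{Ogu01}, and explicit criteria for the height of a Calabi-Yau hypersurface come from Stienstra \cite{Sti87} and from Kawakami, Takamatsu and Yoshikawa \cite{KTY22}. Propositions \ref{slope} and \ref{dimension} are analogues of these results. We prove them directly with Dwork's operator, for all $d\mid n+2$ and all $p$, including $p\mid d$.

The counting argument does not say which polygon is missing, and it needs a large dimension, growing slowly with $p$. In the last section we obtain explicit examples in characteristic two by a different method.

\begin{Theorem}\label{intro two}
Let $n,s\geq1$, and let $X$ be a smooth hypersurface of dimension $n$ and degree $n+2+2s$ in characteristic $2$. Put $g=h^{n}(X,\mathcal{O}_{X})$. Then either $0$ is a slope of $X$, or the sum of the $g$ smallest slopes of $X$ is at least $\frac12\binom{s+n+1}{n+1}$. In particular, some admissible polygon of type $(n+2+2s,n)$ does not occur in characteristic $2$.
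\end{Theorem}

For instance, no smooth plane quintic in characteristic two has slopes $\frac16,\frac56$.

The background needed is Dwork's splitting function \cite{Dwo62}, the Fredholm theory of \cite{Ser62} and the basic properties of $F$-crystals in \cite{Kat79}.

\section{The Dwork matrix}\label{dwork section}

Let $p$ be a prime, let $k=\overline{\F}_{p}$ and $W=W(k)$, and normalise $\ord p=1$. Until the end of \S\ref{count section} we fix $d\geq 3$ and $\kappa\geq1$, and put
\begin{equation*}
N=\kappa d,\qquad n=N-2,\qquad D=\binom{N+d-1}{d},\qquad m=D-N^{2}.
\end{equation*}
Let $M$ be the set of $v\in\Z_{\geq0}^{N}$ for which $\wt v:=(v_{1}+\cdots+v_{N})/d$ is an integer. It contains $\one=(1,\ldots,1)$, of weight $\kappa$. The set $M_{1}$ of elements of weight one has cardinality $D$. To $a=(a_{u})_{u\in M_{1}}$ we attach the form $f_{a}=\sum a_{u}x^{u}$, and we write $a^{p^{i}}=(a_{u}^{p^{i}})_{u}$.

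We recall the splitting function of (\cite{Dwo62}, \S4). Let $E(t)=\exp(\sum_{r\geq0}t^{p^{r}}/p^{r})\in\Z_{p}[[t]]$, let $\pi$ be a zero of $\sum_{r\geq0}t^{p^{r}}/p^{r}$ with $\ord\pi=1/(p-1)$, and set $\theta(t)=E(\pi t)$. For $q=p^{e}$, the function $\prod_{i<e}\theta(t^{p^{i}})$, evaluated at Teichm\"uller representatives, is a non-trivial additive character $\psi$ of $\F_{q}$. The element $\varpi=\pi^{p-1}$ is a zero of $\sum_{r\geq0}y^{(p^{r}-1)/(p-1)}/p^{r}$. The Newton polygon of this series shows that it has exactly one zero of valuation one, so $\varpi\in p\Z_{p}^{\times}$.

For $j\geq1$ write
\begin{equation*}
G_{j}(a,x)=\prod_{i=0}^{j-1}\prod_{u\in M_{1}}\theta\big((a_{u}x^{u})^{p^{i}}\big)=\sum_{v\in M}G_{j,v}(a)x^{v},
\end{equation*}
and put $G_{j,v}=0$ for $v\notin M$. Then $G_{1,v}$ lies in $\pi^{\wt v}\Z_{p}[a]$ and is homogeneous of degree $\wt v$. Define a matrix indexed by $M\times M$ by
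\begin{equation*}
B_{v,w}=\pi^{\wt w-\wt v}G_{1,pv-w}\ \in\ \varpi^{\wt v}\Z_{p}[a].
\end{equation*}
If $B_{v,w}\neq0$ then $w\leq pv$ coordinatewise. Hence each row has only finitely many non-zero entries, and
\begin{equation}\label{support}
B_{v,w}\neq0\ \Longrightarrow\ \operatorname{supp}w\subset\operatorname{supp}v.
\end{equation}
For any such row-finite matrix we use the notation
\begin{equation*}
B^{[j]}(a)=B(a^{p^{j-1}})\cdots B(a^{p})B(a).
\end{equation*}
From $G_{j+1}(a,x)=G_{j}(a^{p},x^{p})G_{1}(a,x)$ one gets by induction
\begin{equation}\label{B power}
B^{[j]}_{v,w}=\pi^{\wt w-\wt v}G_{j,p^{j}v-w}.
\end{equation}

\begin{Def*}
The Dwork matrix is $A=(A_{v,w})_{v,w\in M}$, where $A_{v,w}=\varpi^{-\kappa}B_{\one+v,\one+w}$.
\end{Def*}

The entry $A_{v,w}$ lies in $p^{\wt v}\Z_{p}[a]$ and is homogeneous of degree $(p-1)\kappa+p\wt v-\wt w$. By (\ref{support}) we have $A^{[j]}_{v,w}=\varpi^{-j\kappa}B^{[j]}_{\one+v,\one+w}$, and in particular
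\begin{equation}\label{top row}
A^{[j]}_{0,w}=\varpi^{-j\kappa}\pi^{\wt w}G_{j,(p^{j}-1)\one-w}.
\end{equation}

We need two facts about $A$. The first is a truncation of Dwork's trace formula, of the kind used in \cite{Kat71}.

\begin{Lemma}\label{trace}
Let $q=p^{e}$, let $0\neq\bar a\in\F_{q}^{D}$ have Teichm\"uller lift $a$, and let $X$ be the projective hypersurface $f_{\bar a}=0$. Define $T_{q}$ by $\#X(\F_{q})=1+q+\cdots+q^{n}+(-1)^{n}T_{q}$. Then
\begin{equation*}
(-1)^{n}qT_{q}\equiv(q-1)^{N}\varpi^{e\kappa}\Tr A^{[e]}(a)\pmod{q^{\kappa+1}}.
\end{equation*}
\end{Lemma}
\begin{proof}
The form $f_{\bar a}$ has $q^{N-1}+(-1)^{n}(q-1)T_{q}$ zeros in $\F_{q}^{N}$. By orthogonality of characters,
\begin{equation*}
(-1)^{n}q(q-1)T_{q}=\sum_{x_{0}\in\F_{q}^{\times},\,x\in\F_{q}^{N}}\psi(x_{0}f_{\bar a}(x))=\sum_{v\in M}G_{e,v}(a)\sum_{x_{0},x}x_{0}^{\wt v}x^{v},
\end{equation*}
where the last sum runs over Teichm\"uller representatives. It vanishes unless $v\in(q-1)M$. Let $z(v)$ be the number of zero coordinates of $v$. Using (\ref{B power}) we obtain
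\begin{equation*}
(-1)^{n}qT_{q}=\sum_{v\in M}q^{z(v)}(q-1)^{N-z(v)}B^{[e]}_{v,v}(a).
\end{equation*}
The terms with $z(v)=0$ give the right hand side of the congruence. Suppose that $z=z(v)\geq1$. By (\ref{support}), all the indices in a non-zero term of the matrix product $B^{[e]}_{v,v}$ have the same support as $v$. They therefore have weight at least $\kappa-\lfloor z/d\rfloor\geq\kappa-z+1$, and so $q^{z}B^{[e]}_{v,v}(a)$ is divisible by $q^{\kappa+1}$.
\end{proof}

The second fact expresses the derivatives of $A^{[j]}_{0,0}$ through the other entries in its row. It is a form of the classical principle that Hasse invariants satisfy Picard-Fuchs equations (compare \cite{AS14}).

\begin{Lemma}\label{derivative}
There are constants $\epsilon_{l}\in p\Z_{p}$, $l\geq1$, such that for all $j\geq1$ and $u\in M_{1}$
\begin{equation*}
\frac{\partial A^{[j]}_{0,0}}{\partial a_{u}}=A^{[j]}_{0,u}+\sum_{l=1}^{j-1}\epsilon_{l}\,a_{u}^{p^{l}-1}A^{[j]}_{0,p^{l}u}.
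\end{equation*}
\end{Lemma}
\begin{proof}
Put $\pi_{l}=\sum_{r\leq l}\pi^{p^{r}}/p^{r}$. The definition of $G_{j}$ gives
\begin{equation*}
\frac{\partial G_{j}}{\partial a_{u}}\equiv G_{j}\cdot\sum_{l=0}^{j-1}p^{l}\pi_{l}\,a_{u}^{p^{l}-1}x^{p^{l}u}\pmod{x^{p^{j}u}}.
\end{equation*}
Since $x^{p^{j}u}$ does not divide $x^{(p^{j}-1)\one}$, we may compare coefficients of the latter monomial. By (\ref{top row}) this yields the formula with $\epsilon_{l}=p^{l}\pi_{l}\pi^{-p^{l}}\in\Q_{p}$; note that $\epsilon_{0}=1$. Now $\pi_{l}=-\sum_{r>l}\pi^{p^{r}}/p^{r}$, and $p^{r}/(p-1)-r$ is non-decreasing in $r$. Hence
\begin{equation*}
\ord\epsilon_{l}\geq l+\frac{p^{l+1}}{p-1}-(l+1)-\frac{p^{l}}{p-1}=p^{l}-1.\qedhere
\end{equation*}
\end{proof}

\section{The height of a form}\label{height section}

Every row of $A$ except the one indexed by $0$ is divisible by $p$. Splitting $M$ into $\{0\}$ and its complement, we can therefore write
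\begin{equation*}
A=\begin{pmatrix}\alpha&\beta\\ \varpi\gamma&\varpi\delta\end{pmatrix}
\end{equation*}
with $\alpha,\beta,\gamma,\delta$ defined over $\Z_{p}[a]$. Define polynomials $c_{j}$ and finitely supported row vectors $\rho_{j}$ by
\begin{equation}\label{recursion}
c_{1}=\alpha,\qquad\rho_{1}=\beta,\qquad c_{j+1}(a)=\rho_{j}(a^{p})\gamma(a),\qquad\rho_{j+1}(a)=\rho_{j}(a^{p})\delta(a).
\end{equation}
By induction, the $w$-entry of $\rho_{j}$ is homogeneous of degree $(p^{j}-1)\kappa-\wt w$, and $c_{j}$ is homogeneous of degree $(p^{j}-1)\kappa$.

\begin{Def*}
The height of $\bar a\in k^{D}$ is the least $h$ with $c_{h}(\bar a)\neq0$, or $\infty$ if there is none. For finite $h$ we write $Y_{h}\subset\mathbb{A}^{D}_{k}$ for the reduced locally closed subscheme of points of height $h$.
\end{Def*}

\begin{Lemma}\label{divisibility}
Let $\Lambda$ be a $p$-torsion free $\Z_{p}$-algebra, let $h\geq 1$, and let $a\in\Lambda^{D}$ satisfy $c_{i}(a)\in p\Lambda$ for all $i<h$. Then for $1\leq j\leq h$:
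\begin{enumerate}
\item[(a)] the row of $A^{[j]}(a)$ indexed by $0$ has the form
\begin{equation*}
\varpi^{j-1}\Big((c_{j}(a),\rho_{j}(a))+\sum_{l=1}^{j-1}\mu_{j,l}\,(c_{l}(a),\rho_{l}(a))\Big),\qquad\mu_{j,l}\in\Lambda;
\end{equation*}
\item[(b)] all entries of $A^{[j]}(a)$ lie in $p^{j-1}\Lambda$;
\item[(c)] $A^{[j]}_{v,0}(a)\in p^{j}\Lambda$ whenever $(j,v)\neq(h,0)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $y_{j}$ be the row of $A^{[j]}$ indexed by $0$. From $y_{j+1}(a)=y_{j}(a^{p})A(a)$ and (\ref{recursion}) we get by induction the polynomial identity
\begin{equation*}
y_{j}(a)=\varpi^{j-1}(c_{j}(a),\rho_{j}(a))+\sum_{i=1}^{j-1}\varpi^{i-1}c_{i}(a^{p^{j-i}})\,y_{j-i}(a).
\end{equation*}
For $i<j\leq h$ we have $c_{i}(a^{p^{j-i}})\equiv c_{i}(a)^{p^{j-i}}\equiv0$ modulo $p$. So the coefficient of $y_{j-i}(a)$ lies in $\varpi^{i}\Lambda$, and (a) follows by induction on $j$.

Statements (b) and (c) for the row indexed by $0$ follow from (a). The other rows of $A$ are divisible by $p$. This gives (b) and (c) for those rows when $j=1$, and the relation $A^{[j]}(a)=A(a^{p^{j-1}})A^{[j-1]}(a)$ gives the induction step.
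\end{proof}

\section{Comparison with the first slope}\label{slope section}

In this section we show that the height of a smooth hypersurface can be read off from its Newton polygon.

\begin{Lemma}\label{radius}
Let $U$ be a completely continuous endomorphism of an orthonormalisable Banach space over a finite extension of $\Q_{p}$. Then
\begin{equation*}
\limsup_{r}|\Tr U^{r}|^{1/r}=\lim_{r}\|U^{r}\|^{1/r}.
\end{equation*}
\end{Lemma}
\begin{proof}
The inequality $\leq$ is clear. By (\cite{Ser62}, \S5 and \S6), the Fredholm determinant $\Delta(t)=\det(1-tU)$ and the resolvent $\Delta(t)\sum_{r\geq0}U^{r}t^{r}$ are entire, and
\begin{equation*}
-t\Delta'(t)/\Delta(t)=\sum_{r\geq1}\Tr(U^{r})t^{r}.
\end{equation*}
Suppose that the last series converges on a closed disc. As we are in characteristic zero, $\Delta$ has no zero in that disc, so it is invertible as an analytic function there. Hence $\sum U^{r}t^{r}$ converges on the same disc.
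\end{proof}

\begin{Proposition}\label{slope}
Let $\bar a\in k^{D}$ have height $h$, and suppose that $f_{\bar a}$ defines a smooth hypersurface $X$. Then the smallest slope $\lambda$ of $X$ equals $\kappa-1/h$ if $h$ is finite, and is at least $\kappa$ if $h=\infty$.
\end{Proposition}
\begin{proof}
Choose $q=p^{e}$ with $\bar a\in\F_{q}^{D}$, and let $a$ be the Teichm\"uller lift. The rows of $U=A^{[e]}(a)$ tend uniformly to zero. So $U$ is a completely continuous operator on the space of null sequences indexed by $M$, and $U^{r}=A^{[er]}(a)$. We first compute $\varrho=\lim\|U^{r}\|^{1/r}$.

If $h=\infty$ then $\varrho\leq|q|$ by Lemma \ref{divisibility}(b). Suppose that $h$ is finite. All the points $\bar a^{p^{i}}$ have height $h$. By Lemma \ref{divisibility}, each matrix $p^{1-h}A^{[h]}(a^{p^{i}})$ is integral, and modulo $p$ its column indexed by $0$ is a non-zero multiple of the basis vector indexed by $0$. Both properties pass to products. Since $U^{hr}$ is a product of $er$ matrices of the form $A^{[h]}(a^{p^{i}})$, we get $\|U^{hr}\|=|q|^{r(h-1)}$, that is, $\varrho=|q|^{1-1/h}$.

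The number $T_{q^{r}}$ is the sum of the $r$-th powers of the eigenvalues of the $q$-Frobenius on primitive crystalline cohomology. Therefore $\limsup|T_{q^{r}}|^{1/r}=|q|^{\lambda}$. Lemma \ref{trace}, applied over $\F_{q^{r}}$, gives
\begin{equation*}
\max\big(|T_{q^{r}}|,|q|^{r\kappa}\big)=|q|^{r(\kappa-1)}\max\big(|\Tr U^{r}|,|q|^{r}\big).
\end{equation*}
Taking $r$-th roots and using Lemma \ref{radius}, we find $|q|^{\min(\lambda,\kappa)}=|q|^{\kappa-1}\max(\varrho,|q|)$, which is the assertion.
\end{proof}

\section{Counting Newton polygons}\label{count section}

We now compare the number of admissible polygons with smallest slope $\kappa-1/(m+1)$ to the number of hypersurfaces with this smallest slope.

Let $b_{j}$ be the multiplicity of the Hodge slope $\kappa-1+j$. By (\ref{hodge}), $b_{j}=\dim R_{jd}$, where
\begin{equation*}
R=\Q[x_{1},\ldots,x_{N}]/(x_{1}^{d-1},\ldots,x_{N}^{d-1}).
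\end{equation*}
The top degree of $R$ is $\omega d$ with $\omega=N-2\kappa$. We have $b_{j}=b_{\omega-j}$, $b_{0}=1$ and $b_{1}=m$. Put
\begin{equation*}
\Theta=\frac{(d-1)^{2N/3}}{8D^{2}}.
\end{equation*}
The following lower bound uses the familiar way of producing many convex lattice polygons from primitive vectors, as in \cite{Arn80}.

\begin{Lemma}\label{polygons}
Suppose that $N\geq21$. Let $j=\lceil\omega/2\rceil-2$ and $r=\lfloor b_{j}^{1/3}\rfloor$. Then there are at least $2^{r^{2}/2}\geq2^{\Theta}$ admissible polygons of type $(d,n)$ with smallest slope $\kappa-1/(m+1)$.
\end{Lemma}
\begin{proof}
We have $\omega\geq N/3\geq7$, so $2\leq j$ and $j+1<\omega/2$. The polynomial (\ref{hodge}) is symmetric and unimodal, being a product of such polynomials. Hence $b_{j}\leq b_{j+1}$.

Let $\Pi$ be the set of coprime pairs $(s,t)$ with $1\leq s,t\leq r$. Since $\sum_{\ell\text{ prime}}\ell^{-2}<1/2$, it has at least $r^{2}/2$ elements. Given $\Sigma\subset\Pi$, we alter the Hodge slopes in three steps.
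\begin{enumerate}
\item[(i)] Replace the slope $\kappa-1$ and the $m$ slopes $\kappa$ by $m+1$ copies of their mean $\kappa-1/(m+1)$.
\item[(ii)] For each $(s,t)\in\Sigma$, replace $s$ slopes $\kappa-1+j$ and $t$ slopes $\kappa+j$ by $s+t$ copies of their mean $\kappa-1+j+t/(s+t)$.
\item[(iii)] Make the mirror images of these changes under $\lambda\mapsto n-\lambda$.
\end{enumerate}
Step (ii) uses at most $r^{3}\leq b_{j}\leq b_{j+1}$ slopes of each kind. Steps (i) and (ii) involve different slopes, all smaller than $n/2$, so the three steps do not interfere. Replacing slopes by their mean raises a polygon and keeps its end points. The sum of all the copies of any one slope is an integer, so the break points are integral. The result is thus admissible, and it determines $\Sigma$.

It remains to estimate $r$. Let $\nu=\lfloor\omega d/2\rfloor$. By unimodality and $\omega d+1\leq N^{2}\leq D$, we have $\dim R_{\nu}\geq(d-1)^{N}/D$. As $0\leq\nu-jd\leq2d$, there are at most $D^{2}$ monomials of degree $\nu-jd$, and their products with $R_{jd}$ span $R_{\nu}$. So $b_{j}\geq(d-1)^{N}/D^{3}$, and $r^{2}/2\geq b_{j}^{2/3}/8\geq\Theta$.
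\end{proof}

Each of these polygons belongs to a direct sum of Tate twists of Dieudonn\'e modules of $p$-divisible groups, with one summand for each replacement and one for each untouched slope. Choosing mirror summands dual to each other gives a self-dual $F$-crystal with Hodge numbers $b_{j}$, as claimed in the introduction.

\begin{Theorem}\label{finite}
Suppose that $N\geq4$. Up to projective equivalence, there are at most $\kappa^{m}p^{m(m+1)/2}$ smooth hypersurfaces of degree $d$ and dimension $n$ over $k$ whose smallest slope is $\kappa-1/(m+1)$.
\end{Theorem}
\begin{proof}
Let $Z\subset k^{D}$ be the set of forms defining such hypersurfaces. It is stable under $\GL_{N}(k)$, and it is contained in $Y_{m+1}$ by Proposition \ref{slope}. Now $Y_{m+1}$ is open in the zero locus of $c_{1},\ldots,c_{m}$. By B\'ezout's inequality (\cite{Ful98}, Example 12.3.1), its number of irreducible components is at most
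\begin{equation*}
\prod_{j=1}^{m}(p^{j}-1)\kappa\leq\kappa^{m}p^{m(m+1)/2}.
\end{equation*}
Each component has dimension $D-m=N^{2}$. This is Proposition \ref{dimension}, which is proved at the end of the section.

In any characteristic, a smooth hypersurface of degree at least $3$ and dimension at least $2$ has only finitely many linear automorphisms (\cite{MM64}, Theorem 1). Hence every $\GL_{N}$-orbit in $Z$ is an irreducible locally closed set of dimension $N^{2}$. It is therefore open and dense in a component of $Y_{m+1}$. Distinct orbits are disjoint, so they give distinct components.
\end{proof}

\begin{Theorem}\label{main}
Let $P\geq2$, and suppose that $N\geq21$ and
\begin{equation}\label{condition}
(d-1)^{2N/3}\geq16D^{4}\log_{2}P.
\end{equation}
Then there are at least $2^{\Theta}$ admissible polygons of type $(d,n)$ with smallest slope $\kappa-1/(m+1)$, and at most $2^{\Theta/2}$ of them occur for a smooth hypersurface in some characteristic $0<p\leq P$.

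Moreover, there is an absolute constant $N_{0}$ such that (\ref{condition}) holds whenever $N\geq\max(N_{0},\,3\log_{2}\log_{2}P+12)$. In particular, Theorem \ref{intro} holds.
\end{Theorem}
\begin{proof}
The lower bound is Lemma \ref{polygons}. In the $\F_{p}$-scheme of smooth forms, the points with a given Newton polygon form a locally closed set (\cite{Kat79}, Theorem 2.3.1). So a polygon which occurs in characteristic $p$ occurs over $\overline{\F}_{p}$. Since $\kappa\leq p^{D/2}$ and $m+1\leq D$, the bound of Theorem \ref{finite} is at most $p^{mD}\leq p^{D^{2}-1}$. Summing over $p\leq P$, at most $P^{D^{2}}$ of our polygons occur. Condition (\ref{condition}) says exactly that $P^{D^{2}}\leq2^{\Theta/2}$.

For the last assertion, we claim that $D\leq(d-1)^{N/12}$ for all $3\leq d\leq N$ once $N$ is large. If $d>4^{12}$ this follows from $D\leq2^{N+d}\leq4^{N}$. Otherwise $D\leq N^{d}\leq N^{4^{12}}$, which is at most $2^{N/12}$ for large $N$. Given the claim, (\ref{condition}) follows from $2^{N/3}\geq16\log_{2}P$. Finally, each $N$ has only finitely many divisors $d$.
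\end{proof}

For a given degree it is much better to use Lemma \ref{polygons} and Theorem \ref{finite} directly. Take $d=3$ and $N=60$. Then $\kappa=\omega=20$, $m=34220$, $j=8$ and $b_{8}=\binom{60}{24}>330000^{3}$. Lemma \ref{polygons} gives more than $2^{5.4\cdot10^{10}}$ polygons. As $m(m+1)/2<5.86\cdot10^{8}$, fewer than $2^{5.3\cdot10^{10}}$ of them occur in a characteristic below $2^{90}$. This is the example from the introduction.

We now supply the dimension statement used above. It makes no smoothness assumption on the forms.

\begin{Proposition}\label{dimension}
Every irreducible component of $Y_{h}$ has codimension $h-1$ in $\mathbb{A}^{D}_{k}$.
\end{Proposition}
\begin{proof}
The codimension is at most $h-1$, because $Y_{h}$ is open in the zero locus of $h-1$ polynomials. For the converse we may assume $h\geq2$. Let $\bar a$ be a smooth $k$-point of $Y_{h}$; such points are dense. Let $r_{j}\in k^{D}$ be the row vector formed by the entries of $\rho_{j}(\bar a)$ indexed by $M_{1}$. It suffices to show that $r_{1},\ldots,r_{h-1}$ are linearly independent and annihilate the tangent space of $Y_{h}$ at $\bar a$.

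We begin with independence. The rows of $\gamma$ and $\delta$ of weight at least two vanish modulo $p$. So by (\ref{recursion}) there are $p$-linear maps $\phi:k^{D}\rightarrow k^{D}$ and $\chi:k^{D}\rightarrow k$ with
\begin{equation*}
\phi(r_{j})=r_{j+1},\qquad\chi(r_{j})=c_{j+1}(\bar a).
\end{equation*}
Suppose that $\sum_{j=1}^{l}\mu_{j}r_{j}=0$ with $l\leq h-1$ and $\mu_{l}\neq0$. Applying $\chi\circ\phi^{h-1-l}$ gives
\begin{equation*}
0=\sum_{j=1}^{l}\mu_{j}^{p^{h-l}}c_{j+h-l}(\bar a)=\mu_{l}^{p^{h-l}}c_{h}(\bar a),
\end{equation*}
which contradicts $c_{h}(\bar a)\neq0$.

Now let $\xi$ be a tangent vector at $\bar a$. By smoothness it is the derivative at $t=0$ of an arc in $Y_{h}(k[[t]])$ through $\bar a$. Lift this arc arbitrarily to $a(t)\in\Lambda^{D}$, where $\Lambda=W[[t]]$. Then Lemma \ref{divisibility} applies to $a(t)$. Let $1\leq j<h$. By part (c), $A^{[j]}_{0,0}(a(t))$ lies in $p^{j}\Lambda$, and hence so does its derivative with respect to $t$. We expand this derivative by Lemma \ref{derivative}. By part (b), the terms containing some $\epsilon_{l}$ lie in $p^{j}\Lambda$. What remains is
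\begin{equation*}
\sum_{u\in M_{1}}a_{u}'(t)\,A^{[j]}_{0,u}(a(t))\in p^{j}\Lambda.
\end{equation*}
Divide by $\varpi^{j-1}$ and reduce modulo $(p,t)$. By part (a), the result says that $r_{j}\cdot\xi$ is a linear combination of the $r_{l}\cdot\xi$ with $l<j$. By induction $r_{j}\cdot\xi=0$ for all $j<h$.
\end{proof}

\section{An explicit obstruction in characteristic two}\label{two section}

We prove Theorem \ref{intro two}. For plane curves, the formula for the Cartier operator used below is that of St\"ohr and Voloch \cite{SV87}. The fixed vector in the next lemma corresponds to the $2$-torsion point which Cais, Ellenberg and Zureick-Brown \cite{CEZ13} obtain on a plane curve of odd degree from its two natural theta characteristics.

In this section $k$ is any algebraically closed field of characteristic $2$, $N=n+2$, and $X$ is a smooth hypersurface $f=0$ of degree $d=N+2s$. Write $S_{i}$ for the space of forms of degree $i$ in $x_{1},\ldots,x_{N}$, and $\Phi$ for the Frobenius on $H^{n}(X,\mathcal{O}_{X})$.

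\begin{Lemma}\label{dichotomy}
If $\Phi$ is nilpotent, then $\dim\ker\Phi\geq\dim S_{s}=\binom{s+n+1}{n+1}$.
\end{Lemma}
\begin{proof}
Every polynomial $G$ can be written uniquely as $\sum_{I}G_{I}^{2}\prod_{i\in I}x_{i}$, where $I$ runs over the subsets of $\{1,\ldots,N\}$. Put $\Psi(G)=G_{\{1,\ldots,N\}}$.

Under the boundary isomorphism $H^{n}(X,\mathcal{O}_{X})\cong H^{n+1}(\mathbb{P}^{n+1},\mathcal{O}(-d))$, the map $\Phi$ becomes $\eta\mapsto f\eta^{2}$. The latter space is dual to $S_{2s}$, the pairing being the coefficient of $(x_{1}\cdots x_{N})^{-1}$ in the product. Looking at the parities of exponents gives
\begin{equation*}
\langle f\eta^{2},G\rangle=\langle\eta,\Psi(fG)\rangle^{2}.
\end{equation*}
So the semilinear endomorphism $C:G\mapsto\Psi(fG)$ of $S_{2s}$ has the same rank as $\Phi$, and it is nilpotent.

Let $H=\Psi(f)\in S_{s}$. For $Q\in S_{s}$ we have $C(Q^{2})=QH$. In particular $C(H^{2})=H^{2}$, so $H=0$ by nilpotence. Hence $C$ kills the subspace $\{Q^{2}:Q\in S_{s}\}$, whose dimension is $\dim S_{s}$.
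\end{proof}

\begin{proof}[Proof of Theorem \ref{intro two}]
The $W(k)$-module $L=H^{n}_{\mathrm{cris}}(X/W(k))$ is free, and $L/2L=H^{n}_{\mathrm{dR}}(X/k)$, by \cite{Del73} applied to a lift of $X$. Frobenius kills differential forms of positive degree. Its action $\bar F$ on $L/2L$ therefore factors as
\begin{equation*}
H^{n}_{\mathrm{dR}}(X/k)\xrightarrow{\ \mathrm{pr}\ }H^{n}(X,\mathcal{O}_{X})\xrightarrow{\ \iota\ }H^{n}_{\mathrm{dR}}(X/k),\qquad\mathrm{pr}\circ\iota=\Phi.
\end{equation*}

Suppose that $0$ is not a slope. Then $\bar F$ is nilpotent, and so is $\Phi$, since $\Phi^{r+1}=\mathrm{pr}\circ\bar F^{r}\circ\iota$. Put $\sigma=\binom{s+n+1}{n+1}$. By Lemma \ref{dichotomy}, $\bar F^{2}=\iota\circ\Phi\circ\mathrm{pr}$ has rank at most $g-\sigma$. So at most $g-\sigma$ of the Hodge slopes of $(L,F^{2})$ are zero, and the $g$ smallest of them have sum at least $\sigma$. The Newton polygon of $(L,F^{2})$ lies above its Hodge polygon (\cite{Kat79}, Theorem 1.4.1), and its slopes are twice those of $(L,F)$. Hence the $g$ smallest slopes of $L$ have sum at least $\sigma/2$. Passing to the primitive part can only increase this sum.

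Finally we exhibit a missing polygon. For $n=1$, take the slopes $1/g$ and $1-1/g$, each with multiplicity $g$. For $n\geq2$, start from the Hodge polygon, replace its $g$ slopes $0$ and one slope $1$ by $g+1$ slopes $1/(g+1)$, and make the mirror image of this change. In both cases the polygon is admissible, it has no slope $0$, and its $g$ smallest slopes have sum at most $1$. Since $\sigma\geq n+2\geq3$, it does not occur.
\end{proof}

For $n=1$ this polygon defines a stratum of codimension $g$ in the moduli space of principally polarised abelian varieties, whereas plane curves of degree $d$ have $g+3d-9$ moduli. So a polygon can be missing even when a parameter count predicts that it occurs.

\begin{thebibliography}{BGHM26}

\bibitem[AS14]{AS14}
A. Adolphson, S. Sperber, \emph{Hasse invariants and mod $p$ solutions of $A$-hypergeometric systems}, J. Number Theory \textbf{142} (2014), 183-210.

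\bibitem[Arn80]{Arn80}
V. I. Arnol'd, \emph{Statistics of integral convex polygons}, Funct. Anal. Appl. \textbf{14} (1980), 79-81.

\bibitem[AM77]{AM77}
M. Artin, B. Mazur, \emph{Formal groups arising from algebraic varieties}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 87-131.

\bibitem[BGHM26]{BGHM26}
R. Batubara, J. J. Garzella, Y. Huang, M. Mellberg, \emph{Newton strata realization for hypersurfaces via explicit $p$-adic cohomology}, preprint (2026), arXiv:2602.24155.

\bibitem[CEZ13]{CEZ13}
B. Cais, J. S. Ellenberg, D. Zureick-Brown, \emph{Random Dieudonn\'e modules, random $p$-divisible groups, and random curves over finite fields}, J. Inst. Math. Jussieu \textbf{12} (2013), 651-676.

\bibitem[Del73]{Del73}
P. Deligne, \emph{Cohomologie des intersections compl\`etes}, SGA 7 II, Expos\'e XI, Lecture Notes in Math. \textbf{340}, Springer (1973).

\bibitem[Dwo62]{Dwo62}
B. Dwork, \emph{On the zeta function of a hypersurface}, Publ. Math. IH\'ES \textbf{12} (1962), 5-68.

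\bibitem[Ful98]{Ful98}
W. Fulton, \emph{Intersection theory}, 2nd edition, Springer (1998).

\bibitem[GK00]{GK00}
G. van der Geer, T. Katsura, \emph{On a stratification of the moduli of K3 surfaces}, J. Eur. Math. Soc. \textbf{2} (2000), 259-290.

\bibitem[GK03]{GK03}
G. van der Geer, T. Katsura, \emph{On the height of Calabi-Yau varieties in positive characteristic}, Doc. Math. \textbf{8} (2003), 97-113.

\bibitem[Ill90]{Ill90}
L. Illusie, \emph{Ordinarit\'e des intersections compl\`etes g\'en\'erales}, in: The Grothendieck Festschrift II, Progr. Math. \textbf{87}, Birkh\"auser (1990), 375-405.

\bibitem[Kat71]{Kat71}
N. M. Katz, \emph{On a theorem of Ax}, Amer. J. Math. \textbf{93} (1971), 485-499.

\bibitem[Kat79]{Kat79}
N. M. Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque \textbf{63} (1979), 113-163.

\bibitem[KTY22]{KTY22}
T. Kawakami, T. Takamatsu, S. Yoshikawa, \emph{Fedder type criteria for quasi-$F$-splitting}, preprint (2022), arXiv:2204.10076.

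\bibitem[Kob75]{Kob75}
N. Koblitz, \emph{$p$-adic variation of the zeta-function over families of varieties defined over finite fields}, Compositio Math. \textbf{31} (1975), 119-218.

\bibitem[MM64]{MM64}
H. Matsumura, P. Monsky, \emph{On the automorphisms of hypersurfaces}, J. Math. Kyoto Univ. \textbf{3} (1964), 347-361.

\bibitem[Maz73]{Maz73}
B. Mazur, \emph{Frobenius and the Hodge filtration (estimates)}, Ann. of Math. \textbf{98} (1973), 58-95.

\bibitem[Ogu01]{Ogu01}
A. Ogus, \emph{Singularities of the height strata in the moduli of K3 surfaces}, in: Moduli of abelian varieties, Progr. Math. \textbf{195}, Birkh\"auser (2001), 325-343.

\bibitem[Oor00]{Oor00}
F. Oort, \emph{Newton polygons and formal groups: conjectures by Manin and Grothendieck}, Ann. of Math. \textbf{152} (2000), 183-206.

\bibitem[Oor05]{Oor05}
F. Oort, \emph{Abelian varieties isogenous to a Jacobian}, in: Problems from the Workshop on Automorphisms of Curves, Rend. Sem. Mat. Univ. Padova \textbf{113} (2005), 129-177.

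\bibitem[SZ02]{SZ02}
J. Scholten, H. J. Zhu, \emph{Hyperelliptic curves in characteristic 2}, Int. Math. Res. Not. (2002), no. 17, 905-917.

\bibitem[Ser62]{Ser62}
J.-P. Serre, \emph{Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques}, Publ. Math. IH\'ES \textbf{12} (1962), 69-85.

\bibitem[SK79]{SK79}
T. Shioda, T. Katsura, \emph{On Fermat varieties}, T\^ohoku Math. J. \textbf{31} (1979), 97-115.

\bibitem[Sti87]{Sti87}
J. Stienstra, \emph{Formal group laws arising from algebraic varieties}, Amer. J. Math. \textbf{109} (1987), 907-925.

\bibitem[SV87]{SV87}
K.-O. St\"ohr, J. F. Voloch, \emph{A formula for the Cartier operator on plane algebraic curves}, J. Reine Angew. Math. \textbf{377} (1987), 49-64.

\bibitem[VW13]{VW13}
E. Viehmann, T. Wedhorn, \emph{Ekedahl-Oort and Newton strata for Shimura varieties of PEL type}, Math. Ann. \textbf{356} (2013), 1493-1550.

\end{thebibliography}
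\end{document}
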